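\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\tr}{Tr}
\renewcommand{\Pr}{\mathbb{P}}

\begin{document}

\title{Existence of regular combinatorial structures by absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Kuperberg, Lovett and Peled which yields small orthogonal arrays, $t$-designs and $t$-wise permutations. The original proof rests on a high-dimensional local central limit theorem. Ours rounds a fractional solution and cancels the rounding error with exchanges prepared in advance. It uses only the pigeonhole principle, averaging and linear algebra. The resulting size bound is explicit and smaller: up to logarithms, it grows as the fourth power of the dimension instead of the sixth.
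\end{abstract}

\tableofcontents

\section{Introduction}

Given a finite set $B$ and a vector space $V$ of rational-valued functions on $B$, we look for a subset $T\subset B$ of a prescribed size $N$ such that
\begin{equation}\label{eq:goal}
\frac1{|T|}\sum_{t\in T}f(t)=\frac1{|B|}\sum_{b\in B}f(b)\qquad\text{for all }f\in V.
\end{equation}
Write $d=\dim(V)$. The main theorem of Kuperberg, Lovett and Peled \cite[Theorem 2.4]{KLP} assumes that $V$ contains the constants and has a transitive symmetry group, and that $V$ and $V^\perp$ are spanned by short integer vectors, with length bounds $c_2$ and $c_3$. It asserts that $T$ exists whenever $N$ obeys a necessary divisibility condition and
\begin{equation}\label{eq:old}
\min(N,|B|-N)\ge C\,c_2c_3^2\,d^6\log(2c_3d)^6,
\end{equation}
where $C$ is a universal constant.

We prove this theorem by a direct combinatorial argument, with the right-hand side of \eqref{eq:old} replaced by $64\,c_3d^4\log(2c_2d)^4$. Throughout, $\log$ is to base $2$ and $[n]=\{1,\dots,n\}$. The precise statement is Theorem~\ref{thm:main}. Its whole proof is Section~\ref{sec:proof}, which quotes no outside result.

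\subsection{Proof overview}

Call two vectors in $\Q^B$ equivalent if they have the same inner product with each $f\in V$. We want a $0/1$ vector equivalent to the constant vector $N/|B|$. Linear algebra nearly supplies one: some equivalent vector in $[0,1]^B$ has at most $d$ fractional coordinates. The task is to cancel exactly the error made by rounding them.

Our tool is a \emph{core}, a set $S\subset B$ such that every point of $B$ is equivalent to a combination of points of $S$ with coefficients $0,\pm1$. Each hypothesis gives one fact about cores.
\begin{enumerate}
\item Boundedness of $V$ gives a core $S$ of size $s\le 2d\log(2c_2d)$.
\item Boundedness of $V^\perp$, with divisibility, makes the rounding error equivalent to an integer combination of points of $S$ with coefficients of size at most $c_3s$.
\item Symmetry gives many disjoint cores, spread evenly over $B$.
\end{enumerate}
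Any core can serve as a switch: exchanging one of its subsets for another has the effect of adding, or subtracting, a chosen point of $S$. We reserve $c_3s$ disjoint switches for each point of $S$ and each sign. We then round away from the switches, and flip those that cancel the error.

\subsection{Related work}

The proof in \cite{KLP} estimates the probability that a random subset satisfies \eqref{eq:goal}. It requires Fourier inversion on a lattice, a local correction lemma, separate estimates near and far from the dual lattice, and a comparison with a Gaussian integral. Lovett, Rao and Vardy \cite{LRV} extended that analysis to partitions of $B$ into solutions, and Fazeli, Lovett and Vardy \cite{FLV} applied the theorem to designs over finite fields. Harvey and Sahami \cite{HS} constructed near-optimal orthogonal arrays explicitly from algebraic geometry codes. We know of no earlier proof of the general theorem that avoids Fourier analysis.

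Several of our ingredients have earlier sources. The use of pigeonhole relations, moved around by symmetries, comes from the local correction lemma in \cite[Section 4.3]{KLP}. We streamline it with maximal dissociated sets, whose spanning property and size bound are standard in additive combinatorics; see Lev and Yuster \cite{LY}. The rounding step is the usual basic-solution argument, as in Beck and Fiala \cite{BF}.

Reserving a flexible structure to correct a later error is the absorption method, developed by R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} and central to the existence proofs for Steiner systems \cite{K14,GKLO,K24}. In particular, Keevash \cite{K24} also writes the error with bounded coefficients on a fixed generating family, and prepares exchanges of both signs for each generator. Reserved sets are combined with rounding in the study of subset sums by Conlon, Fox and Pham \cite[Section 4]{CFP}, by Chen, Hu, Mao and Zhang \cite[Section 4]{CHMZ}, and by Chen, Mao and Zhang \cite[Lemma 3.5]{CMZ}. Our contribution is to show that the abstract hypotheses of \cite{KLP} supply an absorber of polynomial size, and that cores provide every part of it.

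\subsection{Paper organization}

Section~\ref{sec:framework} states the hypotheses and results, and Section~\ref{sec:applications} records the bounds they give in the standard examples. Section~\ref{sec:proof} proves the main theorem. Section~\ref{sec:supplements} proves two supplements on which the main theorem does not depend: the removal of one hypothesis, and the counting theorem of \cite{KLP}. Section~\ref{sec:summary} lists some open problems.

\section{General framework}\label{sec:framework}

Fix a nonempty finite set $B$ and a subspace $V\subset\Q^B$ of dimension $d$. Let $V^\perp$ be its orthogonal complement for the standard inner product. We say that $x,y\in\Q^B$ are \emph{equivalent}, and write
\[
x\equiv y,\qquad\text{if}\qquad x-y\in V^\perp.
\]
The indicator of $P\subset B$ is $1_P$, and we abbreviate $u^b=1_{\{b\}}$ and $\one=1_B$. For $S\subset B$, elements of $\Q^S$ and $\Z^S$ are viewed as vectors on $B$ vanishing outside $S$. The following hypotheses are those of \cite{KLP}.

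\paragraph{Divisibility.} The integers $N$ for which $\frac N{|B|}\one$ is equivalent to an integer vector form a subgroup of $\Z$ containing $|B|$. Its positive generator is the \emph{divisibility constant} of $V$. It divides the size of every solution of \eqref{eq:goal}.

\paragraph{Boundedness.} A subspace of $\Q^B$ has a \emph{$c$-bounded integer basis} in a given norm if its integer vectors of norm at most $c$ span it over $\Q$.

\paragraph{Symmetry.} A permutation $\pi$ of $B$ is a \emph{symmetry} of $V$ if the map $f\mapsto f\circ\pi$ preserves $V$. The symmetries form a group $G$.

\paragraph{Constant functions.} If $\one\in V$ and $N\ge1$, then $T$ is a solution of \eqref{eq:goal} of size $N$ exactly when $1_T\equiv\frac N{|B|}\one$. Indeed, pairing this relation with $\one$ gives $|T|=N$.

\begin{thm}[Main Theorem]\label{thm:main}
Let $c_1,c_2,c_3$ be positive integers, and suppose that:
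\begin{enumerate}
\item the divisibility constant of $V$ is $c_1$;
\item there is a $c_2$-bounded integer basis of $V$ in $\ell_\infty$;
\item there is a $c_3$-bounded integer basis of $V^\perp$ in $\ell_1$;
\item $G$ is transitive on $B$;
\item $\one\in V$.
\end{enumerate}
Then \eqref{eq:goal} has a solution $T\subset B$ of size $N$ for every multiple $N$ of $c_1$ with
\begin{equation}\label{eq:new}
\min(N,|B|-N)\ge 64\,c_3\,d^4\log(2c_2d)^4.
\end{equation}
\end{thm}

We have $\log(2c_2d)\le\log(2c_2)\log(2d)$ and $\log(2c_2)^4=O(c_2)$. Hence \eqref{eq:old}, with a suitable universal $C$, implies \eqref{eq:new}, and Theorem~\ref{thm:main} contains \cite[Theorem 2.4]{KLP} for all values of the parameters.

Our first supplement says that a polynomial bound survives without condition 2.

\begin{thm}\label{thm:noc2}
Condition 2 may be deleted from Theorem~\ref{thm:main} if the right-hand side of \eqref{eq:new} is replaced by $64\,c_3d^8\log(2d^3)^4$.
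\end{thm}

The second concerns the number of solutions. Let $V_\R$ be the real span of $V$, with its Euclidean volume. Put $\Lambda=V\cap\Z^B$, and let $\rho(V)$ be the reciprocal of the volume of the torus $V_\R/\Lambda$. This agrees with the definition in \cite{KLP}. Indeed, if the columns of a matrix $\phi$ are a basis of $V$ and its rows generate the lattice $\mathcal L$, then $\Lambda$ is the image under $\phi$ of the dual of $\mathcal L$, so $\rho(V)=\det(\mathcal L)/\sqrt{\det(\phi^t\phi)}$.

\begin{thm}\label{thm:count}
For a universal constant $C$, the following holds under conditions 1--5. Let $N$ be a multiple of $c_1$ with $m:=\min(N,|B|-N)\ge Cc_3^2d^4\log(2c_2c_3d)^3$, and let $p=N/|B|$. Then \eqref{eq:goal} has
\[
\frac{\rho(V)}{(2\pi p(1-p))^{d/2}\,p^N(1-p)^{|B|-N}}\,(1+\delta)
\]
solutions of size $N$, where $|\delta|\le Cd^2/\sqrt m$.
\end{thm}

The same comparison of parameters shows that this contains \cite[Theorem 2.5]{KLP}.

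\section{Applications}\label{sec:applications}

In the three standard examples $V$ is spanned by indicators of events, so $c_2=1$. For orthogonal arrays, $B=[q]^n$ and an event prescribes $t$ coordinates. For $t$-designs, $B$ consists of the $k$-subsets of $[v]$, where $t<k\le v-t$, and an event prescribes a $t$-set to be contained. For $t$-wise permutations, $B=S_n$ and an event prescribes the images of $t$ points. The hypotheses are verified in \cite[Section 3]{KLP}, with the following upper bounds.
\[
\begin{array}{l|ccc}
 & c_1 & c_3 & d\\\hline
\text{orthogonal arrays} & q^t & 2(2eqn/t)^t & (eqn/t)^t\\
t\text{-designs} & (4ev/t)^t & (4ev/t)^{2t} & (ev/t)^t\\
t\text{-wise permutations} & n^t & (t+2)! & n^{2t}
\end{array}
\]
Let $N_0$ be the right-hand side of \eqref{eq:new}. Either the least multiple of $c_1$ that is at least $N_0$ satisfies \eqref{eq:new}, or $|B|\le 2N_0+c_1$. In both cases there is a solution of size at most $2N_0+c_1$. This recovers the three existence results of \cite{KLP}. For example, for fixed $t$ we obtain $t$-wise permutations of size $O_t(n^{8t}\log^4n)$, where \eqref{eq:old} gives $O_t(n^{12t}\log^6n)$.

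\section{Proof of main theorem}\label{sec:proof}

Put $p=N/|B|$ and $m=\min(N,|B|-N)$. We must find $T\subset B$ with $1_T\equiv p\one$.

\subsection{Finding a small core}

\begin{dfn}[Core]
A set $S\subset B$ is a \emph{core} if for every $b\in B$ there are $P,Q\subset S$ with $u^b\equiv1_P-1_Q$.
\end{dfn}

For each core $S$, choose one such expression for every $u^b$ and extend linearly. This defines a map $\Pi_S:\Q^B\to\Q^S$ whose matrix has entries $0,\pm1$, and which therefore satisfies
\begin{equation}\label{eq:Pi}
\Pi_Sx\equiv x,\qquad \Pi_S(\Z^B)\subset\Z^S,\qquad \|\Pi_Sx\|_\infty\le\|x\|_1.
\end{equation}
In particular $\Q^S$ maps onto $\Q^B/V^\perp$, so $|S|\ge d$.

\begin{lemma}\label{lem:core}
There is a core of size at most $2d\log(2c_2d)$.
\end{lemma}

\begin{proof}
Call $S$ \emph{dissociated} if the vectors $1_P$, $P\subset S$, are pairwise inequivalent. Let $S$ be a maximal dissociated set. If $b\notin S$, then two distinct subsets of $S\cup\{b\}$ have equivalent indicators. Exactly one of them contains $b$, since $S$ is dissociated. Thus $u^b+1_Q\equiv1_P$ for some $P,Q\subset S$. If $b\in S$, take $P=\{b\}$ and $Q=\emptyset$. Hence $S$ is a core.

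Let $s=|S|$, and let $f_1,\dots,f_d$ be a basis of $V$ consisting of integer vectors with $\|f_i\|_\infty\le c_2$. The class of $1_P$ is determined by the $d$ integers $\ip{1_P,f_i}$. As $P$ runs over the subsets of $S$, each of these stays in an interval of length at most $c_2s$. Therefore $2^s\le(c_2s+1)^d$. With $t=s/d$ this gives
\[
2^t\le c_2d\,(t+1)\le 2c_2d\cdot2^{t/2},
\]
so $t\le2\log(2c_2d)$.
\end{proof}

Fix such a core $S$ and let $s=|S|$. By \eqref{eq:new},
\begin{equation}\label{eq:room}
m\ge4c_3s^4.
\end{equation}
From here on, condition 2 and \eqref{eq:new} are used only through \eqref{eq:room}.

\subsection{Bounding integer representations}

\begin{lemma}\label{lem:integer}
If $y\in\Q^B$ is equivalent to an integer vector and $\|y\|_1\le s/2$, then $y\equiv k$ for some $k\in\Z^S$ with $\|k\|_\infty\le c_3s$.
\end{lemma}

\begin{proof}
By \eqref{eq:Pi} and condition 3, the space $\Pi_S(V^\perp)$ lies in $V^\perp\cap\Q^S$ and is spanned by integer vectors of $\ell_\infty$ norm at most $c_3$. Choose a basis $w_1,\dots,w_r$ among them; then $r\le s$. Take $\gamma\in\Z^B$ with $\gamma\equiv y$, and expand
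\[
\Pi_S(\gamma-y)=\sum_{i=1}^r(n_i+\theta_i)w_i,\qquad n_i\in\Z,\quad|\theta_i|\le\tfrac12.
\]
Set
\[
k:=\Pi_S\gamma-\sum_i n_iw_i=\Pi_Sy+\sum_i\theta_iw_i.
\]
The first expression shows that $k\in\Z^S$. The second shows that $k\equiv y$ and $\|k\|_\infty\le s/2+c_3s/2\le c_3s$.
\end{proof}

\subsection{Avoiding a small set}

\begin{lemma}\label{lem:avoid}
Let $E\subset B$ have size at most $m/(2s)$.
\begin{enumerate}
\item[(i)] Some core of size $s$ is disjoint from $E$.
\item[(ii)] For every $Q\subset E$ there is a rational $x\in[0,1]^B$ with $x\equiv p\one$ that agrees with $1_Q$ on $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Permuting coordinates by $\pi\in G$ preserves $V$, hence $V^\perp$, so $\pi(S)$ is a core. Choose $\pi\in G$ uniformly. By transitivity, $\Pr[b\in\pi(S)]=s/|B|$ for every $b\in B$. Thus the event $\Omega=\{\pi(S)\cap E=\emptyset\}$ has probability at least $1-s|E|/|B|\ge1/2$. This proves (i).

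For (ii), let $v=1_Q-p1_E$, so that $\|v\|_1\le|E|$, and put
\[
w=\Ex\big[\Pi_{\pi(S)}v\,\big|\,\Omega\big].
\]
Then $w$ vanishes on $E$. By \eqref{eq:Pi} we have $w\equiv v$ and, for every $b\in B$,
\[
|w_b|\le|E|\cdot\Pr[b\in\pi(S)\mid\Omega]\le\frac{2s|E|}{|B|}\le\min(p,1-p).
\]
So $x=p\one+v-w$ is equivalent to $p\one$, agrees with $1_Q$ on $E$, and has $x_b=p-w_b\in[0,1]$ for $b\notin E$.
\end{proof}

\subsection{Proof of main theorem from auxiliary lemmas}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Reserving the switches.} Let $I=S\times\{-1,1\}\times[c_3s]$. By \eqref{eq:room},
\[
s|I|=2c_3s^3\le m/(2s).
\]
We may therefore apply Lemma~\ref{lem:avoid}(i) repeatedly to obtain pairwise disjoint cores $S_i$, $i\in I$, each of size $s$. For $i=(a,\eps,j)$ choose $P_i,Q_i\subset S_i$ with
\begin{equation}\label{eq:switch}
1_{P_i}-1_{Q_i}\equiv\eps u^a.
\end{equation}
Put $E=\bigcup_iS_i$ and $Q=\bigcup_iQ_i$.

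\medskip\noindent\emph{Rounding.} Among the vectors $x$ satisfying the conclusion of Lemma~\ref{lem:avoid}(ii), take one with the fewest coordinates in $(0,1)$. There are at most $d$ such coordinates. Otherwise they would support a nonzero vector of $V^\perp$, and we could move $x$ along it until one more coordinate reached $0$ or $1$, leaving the coordinates in $E$ unchanged.

Round each coordinate of $x$ to a nearest integer, obtaining $1_{T_0}$. Then $T_0\cap S_i=Q_i$ for all $i\in I$, and the error $y=x-1_{T_0}$ has $\|y\|_1\le d/2\le s/2$. Since $c_1$ divides $N$, the vector $y\equiv p\one-1_{T_0}$ is equivalent to an integer vector. Lemma~\ref{lem:integer} gives $k\in\Z^S$ with $k\equiv y$ and $\|k\|_\infty\le c_3s$.

\medskip\noindent\emph{Absorbing the error.} Let $J=\{(a,\eps,j)\in I:j\le\eps k_a\}$. For each $a\in S$ this selects exactly $|k_a|$ switches, all with the sign of $k_a$. Form $T$ from $T_0$ by replacing $Q_i$ with $P_i$ for every $i\in J$. Since the $S_i$ are disjoint and $T_0\cap S_i=Q_i$, \eqref{eq:switch} yields
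\[
1_T=1_{T_0}+\sum_{i\in J}(1_{P_i}-1_{Q_i})\equiv1_{T_0}+k\equiv x\equiv p\one.
\]
As $\one\in V$, the set $T$ has size $N$ and satisfies \eqref{eq:goal}.
\end{proof}

\section{Proof of supplementary theorems}\label{sec:supplements}

\subsection{Removing the boundedness of $V$}

The symmetry group supplies bounded integer functions of its own. The device is the trace argument from Burnside's theorem on linear groups of finite exponent.

\begin{proof}[Proof of Theorem~\ref{thm:noc2}]
In view of \eqref{eq:room}, it suffices to find a core of size at most $2d^2\log(2d^3)$. Let $H$ be the orthogonal projection onto $V$, so that $x\equiv y$ exactly when $Hx=Hy$. For $\pi\in G$ define $\tau_\pi:V\to V$ by $\tau_\pi f=f\circ\pi^{-1}$. These maps form a finite group of isometries, and $\tau_\pi Hu^b=Hu^{\pi(b)}$.

The Hilbert--Schmidt inner product of two of them is $\tr(\tau_\sigma^{-1}\tau_\pi)$. It is rational and is a sum of $d$ roots of unity, so it is an integer in $[-d,d]$. Choose a basis $\tau_{\sigma_1},\dots,\tau_{\sigma_r}$ of the span of all the $\tau_\pi$; then $r\le d^2$. Fix $b_0\in B$, choose $\pi_b\in G$ with $\pi_b(b_0)=b$, and set $F_i(b)=\tr(\tau_{\sigma_i}^{-1}\tau_{\pi_b})$.

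The numbers $\ip{1_P,F_i}$ determine the operator $\sum_{b\in P}\tau_{\pi_b}$. They therefore determine its value at $Hu^{b_0}$, which is $H1_P$, and hence the class of $1_P$. So the proof of Lemma~\ref{lem:core} applies with $F_1,\dots,F_r$ in place of $f_1,\dots,f_d$. It gives a core of size at most $2r\log(2dr)\le2d^2\log(2d^3)$.
\end{proof}

\subsection{Counting solutions}

For counting we follow the Fourier method of \cite[Section 4]{KLP}, shortened by the next lemma. As before, $S$ is a core of size $s\le2d\log(2c_2d)$. All implied constants are universal.

\begin{lemma}\label{lem:flat}
Let $f\in V_\R$, and write $f=z+r$ with $z\in\Z^B$ and $\|r\|_\infty\le1/2$.
\begin{enumerate}
\item[(i)] $\|f\|_\infty\le\sqrt{d/|B|}\,\|f\|_2$.
\item[(ii)] If $z\notin V$, then $\|r\|_2^2\ge|B|/(c_3s)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projection $H$ commutes with $G$ and has trace $d$, so its diagonal entries $\|Hu^b\|_2^2$ all equal $d/|B|$. Now (i) follows from $f_b=\ip{Hu^b,f}$.

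If $z\notin V$, some integer vector $\gamma\in V^\perp$ with $\|\gamma\|_1\le c_3$ has $1\le|\ip{\gamma,z}|=|\ip{\gamma,r}|$. Hence $|r_b|\ge1/c_3$ for some $b$. For each $\pi\in G$, the number $f_b$ is a combination of the $f_a$, $a\in\pi(S)$, with coefficients $0,\pm1$. Taking distances to $\Z$ gives $|r_b|\le\sum_{a\in\pi(S)}|r_a|$. Averaging over $\pi$, we get $1/c_3\le s\|r\|_1/|B|\le s\|r\|_2/\sqrt{|B|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $\xi\in\{0,1\}^B$ have independent coordinates of mean $p$. Put $\sigma^2=p(1-p)$ and $\nu=\sigma^2|B|\ge m/2$. For $f\in V_\R$ define
\[
h(f)=\Ex e^{2\pi i\ip{\xi-p\one,f}}=\prod_{b\in B}\psi(f_b),\qquad\psi(t)=\Ex e^{2\pi i(\xi_b-p)t}.
\]
By divisibility, each map $f\mapsto e^{2\pi i\ip{\xi-p\one,f}}$ is a character of $V_\R/\Lambda$. It is trivial exactly when $\xi\equiv p\one$. Hence $\Pr[\xi\equiv p\one]=\rho(V)\int_{V_\R/\Lambda}h$. Every solution of size $N$ has probability $p^N(1-p)^{|B|-N}$, so we must show that
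\begin{equation}\label{eq:integral}
(2\pi\sigma^2)^{d/2}\int_{V_\R/\Lambda}h=1+O(d^2/\sqrt\nu).
\end{equation}
The identity $|\psi(t)|^2=1-4\sigma^2\sin^2(\pi t)$ gives, with $r$ as in Lemma~\ref{lem:flat},
\begin{equation}\label{eq:decay}
|h(f)|\le\exp(-8\sigma^2\|r\|_2^2).
\end{equation}
Since $\Ex|\xi_b-p|^3\le\sigma^2$, Taylor's theorem gives
\begin{equation}\label{eq:taylor}
\psi(t)=\exp\big(-2\pi^2\sigma^2t^2+O(\sigma^2|t|^3)\big)\qquad(|t|\le1/4).
\end{equation}
Let $R=(\nu/d)^{1/6}$, so that $R^2\ge4d$ when $C\ge128$, and set
\[
D=\{f\in V_\R:\sigma\|f\|_2\le R\},\qquad K=\{f\in V_\R:\|f\|_\infty\le1/2\}.
\]
Lemma~\ref{lem:flat}(i) reads $\|f\|_\infty\le R^{-3}\sigma\|f\|_2$, which is at most $1/4$ on $D$. So $D\subset K$, and $D$ embeds in the torus. We split the torus into three parts.

\medskip\noindent\emph{The image of $D$.} Substitute $w=\sigma f$. By \eqref{eq:taylor} and the bound on $\|f\|_\infty$,
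\[
h(f)=e^{-2\pi^2\|w\|_2^2}\big(1+O(R^{-3}\|w\|_2^3)\big)\qquad(\|w\|_2\le R).
\]
The function $(2\pi)^{d/2}e^{-2\pi^2\|w\|_2^2}$ is the density of a Gaussian vector $W$ with $\Ex\|W\|_2^3=O(d^{3/2})$. Also $\Pr[\|W\|_2>R]\le R^{-3}\Ex\|W\|_2^3$. Thus this part contributes $1+O(R^{-3}d^{3/2})=1+O(d^2/\sqrt\nu)$ to \eqref{eq:integral}.

\medskip\noindent\emph{The rest of the image of $K$.} Here \eqref{eq:decay} applies with $r=f\in K\setminus D$. The contribution has absolute value at most
\[
(2\pi)^{d/2}\int_{\|w\|_2>R}e^{-8\|w\|_2^2}\,dw\le(2\pi)^{d/2}(\pi/4)^{d/2}e^{-4R^2}\le e^{d-4R^2}=O(R^{-3}).
\]

\medskip\noindent\emph{Outside the image of $K$.} Here $z\notin V$. The torus has volume at most $(c_2\sqrt{|B|})^d$, by condition 2 and Hadamard's inequality. By \eqref{eq:decay} and Lemma~\ref{lem:flat}(ii), the contribution has absolute value at most
\[
(2\pi c_2^2\nu)^{d/2}\exp\big(-8\nu/(c_3s)^2\big).
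\]
This is at most $\nu^{-1/2}$ provided that $8\nu/\ln(2\pi c_2^2\nu)\ge c_3^2s^2d$. To check this, let $\ell=\log(2c_2c_3d)$. The right side is at most $4c_3^2d^3\ell^2$. The left side increases with $\nu$, and at the lower bound $\nu=\frac C2c_3^2d^4\ell^3$ its denominator is $O(\ell\log C)$. So the inequality holds for large $C$, and \eqref{eq:integral} follows.
\end{proof}

\section{Summary and open problems}\label{sec:summary}

The existence theorem follows from one small core and its images under the symmetry group: a core of size $s$ gives solutions of every admissible size between $4c_3s^4$ and $|B|-4c_3s^4$. Our estimates use only the triangle inequality, and we do not know the best exponent of $d$ in \eqref{eq:new}.

Kuperberg, Lovett and Peled ask for an efficient algorithm that finds $T$. Our proof does not provide one, since finding a maximal dissociated set and the map $\Pi_S$ involves subset-sum problems. It does isolate that difficulty, as the remaining steps are linear algebra and averaging over symmetries. For which spaces $V$ can a core of polynomial size, together with $\Pi_S$, be computed efficiently?

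They also conjecture that a group acting transitively on a finite set $X$ has a subset of size $|X|^{O(1)}$ that acts uniformly on $X$. Our proof still needs control of $c_1$ and $c_3$, and it does not settle this conjecture.

\begin{thebibliography}{99}

\bibitem{BF} J. Beck and T. Fiala, \emph{``Integer-making'' theorems}, Discrete Appl. Math. 3 (1981), 1--8.

\bibitem{CHMZ} L. Chen, T. Hu, Y. Mao and G. Zhang, \emph{Dense subset sum in multi-dimension}, arXiv:2607.10343.

\bibitem{CMZ} L. Chen, Y. Mao and G. Zhang, \emph{Subset sum and integer programming feasibility test in near-optimal time}, arXiv:2610.12953.

\bibitem{CFP} D. Conlon, J. Fox and H. T. Pham, \emph{Homogeneous structures in subset sums and non-averaging sets}, arXiv:2311.01416.

\bibitem{FLV} A. Fazeli, S. Lovett and A. Vardy, \emph{Nontrivial $t$-designs over finite fields exist for all $t$}, arXiv:1306.2088.

\bibitem{GKLO} S. Glock, D. K\"uhn, A. Lo and D. Osthus, \emph{The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$}, arXiv:1611.06827.

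\bibitem{HS} N. Harvey and A. Sahami, \emph{Explicit orthogonal arrays and universal hashing with arbitrary parameters}, arXiv:2405.08787.

\bibitem{K14} P. Keevash, \emph{The existence of designs}, arXiv:1401.3665.

\bibitem{K24} P. Keevash, \emph{A short proof of the existence of designs}, arXiv:2411.18291.

\bibitem{KLP} G. Kuperberg, S. Lovett and R. Peled, \emph{Probabilistic existence of regular combinatorial structures}, Geom. Funct. Anal. 27 (2017), 919--972; arXiv:1302.4295.

\bibitem{LY} V. F. Lev and R. Yuster, \emph{On the size of dissociated bases}, Electron. J. Combin. 18(1) (2011); arXiv:1005.0155.

\bibitem{LRV} S. Lovett, S. Rao and A. Vardy, \emph{Probabilistic existence of large sets of designs}, arXiv:1704.07964.

\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, \emph{A Dirac-type theorem for 3-uniform hypergraphs}, Combin. Probab. Comput. 15 (2006), 229--251.

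\end{thebibliography}

\end{document}
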